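\documentclass[final,1p,times]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\begin{frontmatter}
\title{A short proof of the solvability criteria for the Kazdan-Warner equation on graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be the Laplacian of a connected finite weighted graph. Grigor'yan, Lin and Yang gave
solvability criteria for the equation $\Delta u=c-he^u$ in each of the cases $c=0$, $c>0$ and $c<0$.
We derive all of them from two elementary minimization problems with inequality constraints.
The first settles every case except $c<0<\max h$, and it also supplies an upper solution in that
case when $c$ is near zero. The second turns an upper solution into a solution. The only existence
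theorem used is that a continuous function on a compact set has a minimum.
\end{abstract}

\begin{keyword}
Kazdan-Warner equation\sep Finite graph\sep Inequality constraint\sep Perron's method
\MSC[2020] 35R02\sep 35A15\sep 35J61
\end{keyword}
\end{frontmatter}

\section{Introduction}

Prescribing the Gaussian curvature of a closed surface within a conformal class amounts to solving an
equation of the form
\begin{equation}\label{KW}
\Delta u=c-he^u,
\end{equation}
in which the number $c$ and the function $h$ are given. Kazdan and Warner \cite{KW} found that the
answer is governed by the sign of $c$. Grigor'yan, Lin and Yang \cite{GLY} posed the same equation on a
connected finite graph. For $h\not\equiv0$ with mean value $\overline h$, their conclusions are these.

\medskip
{\it Case 1. $c<0$.} Solvability forces $\overline h<0$. If $\overline h<0$, there is a threshold
$c_-(h)<0$ with solutions above it and none below it, and $c_-(h)=-\infty$ when $h\leq0$.

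{\it Case 2. $c=0$.} A solution exists exactly when $\overline h<0<\max h$.

{\it Case 3. $c>0$.} A solution exists exactly when $\max h>0$.
\medskip

The proof in \cite{GLY} is modeled on \cite{KW} and has three separate parts. Case 2 is a minimization
under two equality constraints. Case 3 is another minimization, based on a Trudinger-Moser inequality.
Case 1 needs a monotone iteration, a lower solution, and two upper solutions built from a Poisson
equation. The same scheme underlies the extensions by Ge \cite{Ge-p}, Keller-Schwarz \cite{KS} and,
most recently, Ma-Yuan \cite{MY}. Ge \cite{Ge}, who settled the endpoint $c=c_-(h)$, and Sun-Wang
\cite{SW} replace the iteration by minimizing an energy between a lower and an upper solution.
Sun and Wang also reprove the criteria by blow-up analysis and the Brouwer degree. Their route is longer,
but it yields multiplicity results as well; see also Hua-Sun-Wang \cite{HSW}.

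In this paper we give a shorter proof of the criteria of \cite{GLY}. It rests on three observations.

First, we relax the usual constraint $\int_V(he^u-c)d\mu=0$ to $\int_V(he^u-c)d\mu\geq0$. Admissible
functions are then evident, and the multiplier comes with the correct sign from a one-sided variation,
without the Lagrange multiplier theorem. One argument covers Case 2, Case 3, and Case 1 with $h\leq0$.

Second, for $c<0$ an upper solution with the smallest integral is a solution, since otherwise it could be
lowered at one vertex. No lower solution, iteration or energy enters this step.

Third, the upper solution needed in Case 1 does not have to be constructed: it is the solution of Case 2
for $h+\epsilon$. In particular, we never solve a linear equation.

The ingredients have the following sources. The functional $J$ below, the test function $e^{-u}$, the
absorption of a positive multiplier into $u$, and the description of $c_-(h)$ by upper solutions come from
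\cite{KW,GLY}. The sign of the multiplier is the simplest instance of the Karush-Kuhn-Tucker condition
\cite{KT}. The second observation is Perron's method \cite{Perron}, in the form known in optimization as the
least element principle for $Z$-functions \cite{Tamir}. Solutions of Case 2 are used as barriers, for a
different equation, in \cite{HSW}. Our contribution is the way these are combined, and we prove
everything that we use.

Section \ref{settings} fixes notation and states the theorems. Section \ref{prelim} contains two
elementary formulas and the necessary conditions. Existence is proved in Sections \ref{nonneg} and
\ref{neg}. Section \ref{ext}, on which nothing else depends, carries the argument over to other operators.

\section{Settings and main results}\label{settings}

Throughout, $G=(V,E)$ is a connected finite graph with edge weights $w_{xy}=w_{yx}>0$ and vertex measure
$\mu:V\to(0,\infty)$. Functions on $V$ are regarded as points of the finite dimensional space
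$\mathbb R^V$. We write
$$\Delta u(x)=\frac1{\mu(x)}\sum_{y\sim x}w_{xy}\bigl(u(y)-u(x)\bigr),\qquad
\int_Vu\,d\mu=\sum_{x\in V}\mu(x)u(x),$$
and
$$\Vol(V)=\int_V1\,d\mu,\qquad \overline u=\frac1{\Vol(V)}\int_Vu\,d\mu,\qquad
\osc u=\max_Vu-\min_Vu.$$
Given $c\in\mathbb R$ and $h\in\mathbb R^V$, we call (\ref{KW}) solvable if some $u\in\mathbb R^V$
satisfies it at every vertex. The next four statements are Theorems 1-4 of \cite{GLY}.

\begin{theorem}\label{T1}
For $c=0$ and $h\not\equiv0$, the equation (\ref{KW}) is solvable if and only if $h$ changes sign and
$\overline h<0$.
\end{theorem}

\begin{theorem}\label{T2}
For $c>0$, the equation (\ref{KW}) is solvable if and only if $\max_Vh>0$.
\end{theorem}

\begin{theorem}\label{T3}
$(i)$ If (\ref{KW}) is solvable for some $c<0$, then $\overline h<0$.\\
$(ii)$ To each $h$ with $\overline h<0$ there corresponds $c_-(h)\in[-\infty,0)$ such that (\ref{KW}) is
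solvable when $c_-(h)<c<0$ and unsolvable when $c<c_-(h)$.
\end{theorem}

\begin{theorem}\label{T4}
If $h\leq0$ and $h\not\equiv0$, then $c_-(h)=-\infty$.
\end{theorem}

Connectedness is assumed in the published version of \cite{GLY} and used tacitly in the arXiv version.
It cannot be dropped: Theorem \ref{T2} would fail for $h$ positive on one component and negative on another.

\section{Preliminaries}\label{prelim}

Collecting the two terms that belong to each edge gives Green's formula
\begin{equation}\label{green}
-\int_V\phi\,\Delta u\,d\mu=\sum_{xy\in E}w_{xy}\bigl(u(y)-u(x)\bigr)\bigl(\phi(y)-\phi(x)\bigr).
\end{equation}
In particular $\int_V\Delta u\,d\mu=0$. A nonconstant $u$ changes by at least $(\osc u)/|V|$ across some
edge of a shortest path from a minimum point to a maximum point. Hence there is $\delta>0$, depending
only on the weighted graph, such that
\begin{equation}\label{osc}
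D(u):=\sum_{xy\in E}w_{xy}\bigl(u(y)-u(x)\bigr)^2\geq\delta\,(\osc u)^2\quad\text{for all }u\in\mathbb R^V.
\end{equation}
The necessary conditions are obtained as in \cite{KW,GLY}.

\begin{lemma}\label{necessary}
Let (\ref{KW}) be solvable, and exclude the trivial case $c=0$, $h\equiv0$. If $c\geq0$, then $\max_Vh>0$.
If $c\leq0$, then $\overline h<0$.
\end{lemma}

\begin{proof}
A solution $u$ satisfies $\int_Vhe^ud\mu=c\Vol(V)$. This shows that $h\not\equiv0$, and then gives the first
assertion. Taking $\phi=e^{-u}$ in (\ref{green}), we get
$$\int_Vh\,d\mu=c\int_Ve^{-u}d\mu+\sum_{xy\in E}w_{xy}\bigl(u(y)-u(x)\bigr)\bigl(e^{-u(y)}-e^{-u(x)}\bigr).$$
For $c\leq0$ no term on the right is positive. If $c<0$, the first term is negative. If $c=0$, then
$\Delta u=-he^u\not\equiv0$, so some edge term is negative.
\end{proof}

\section{The case $c\geq0$}\label{nonneg}

The following lemma contains the existence parts of Theorems \ref{T1}, \ref{T2} and \ref{T4}.

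\begin{lemma}\label{main}
The equation (\ref{KW}) is solvable under each of the following hypotheses:
$$(a)\ \ c>0,\ \max_Vh>0;\qquad (b)\ \ c=0,\ \overline h<0<\max_Vh;\qquad
(c)\ \ c<0,\ h\leq0,\ h\not\equiv0.$$
\end{lemma}

\begin{proof}
We minimize
$$J(u)=\frac12D(u)+c\int_Vu\,d\mu\quad\text{on the closed set}\quad
\mathcal B=\Bigl\{u\in\mathbb R^V:\int_Vhe^ud\mu\geq c\Vol(V)\Bigr\}.$$
This set is not empty. Under $(a)$ or $(b)$, take $u$ large at one vertex where $h>0$ and zero elsewhere.
Under $(c)$, take a very negative constant.

{\it The minimum is attained.} Let $u\in\mathcal B$. Under $(a)$ we have $c\leq(\max h)e^{\max u}$, which
bounds $\max u$ from below. Under $(c)$ we have $c\leq\overline h\,e^{\min u}$, which bounds $\min u$ from above.
So in all three cases $\max_V(cu)\geq-C$, with $C$ independent of $u$. Thus $cu\geq-C-|c|\osc u$ on $V$,
and (\ref{osc}) gives
$$-\bigl(C+|c|\osc u\bigr)\Vol(V)\ \leq\ c\int_Vu\,d\mu\ \leq\ J(u)-\frac\delta2(\osc u)^2.$$
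Therefore an upper bound for $J(u)$ bounds first $\osc u$ and then $|c\,\overline u|$. If $c\neq0$, the
sublevel sets of $J$ in $\mathcal B$ are thus compact. If $c=0$, they are compact after the normalization
$\overline u=0$, which is harmless because $J$ and $\mathcal B$ are then invariant under adding constants.
Hence $J$ has a minimizer $u$ on $\mathcal B$.

{\it The minimizer is a solution up to an additive constant.} Put $f=c-\Delta u$ and $g=he^u\not\equiv0$, and
let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(V,\mu)$. At $t=0$, the derivative of
$\int_Vhe^{u+t\phi}d\mu$ is $\langle g,\phi\rangle$, and by (\ref{green}) that of $J(u+t\phi)$ is
$\langle f,\phi\rangle$. If $\langle g,\phi\rangle>0$, then $u+t\phi\in\mathcal B$ for small $t>0$, and so
$\langle f,\phi\rangle\geq0$. Write $f=\lambda g+r$ with $\langle g,r\rangle=0$. The choice $\phi=g-sr$ gives
$\lambda\langle g,g\rangle\geq s\langle r,r\rangle$ for every $s\geq0$. Hence $r=0$ and $\lambda\geq0$, that is,
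$$\Delta u=c-\lambda he^u,\qquad\lambda\geq0.$$
Suppose $\lambda=0$. Integration gives $c=0$, so $\Delta u=0$, and $u$ is constant by (\ref{green}) and
(\ref{osc}). But under $(b)$ no constant lies in $\mathcal B$, as $\overline h<0$. Thus $\lambda>0$, and
$u+\log\lambda$ solves (\ref{KW}).
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
When $\overline h<0$, the function $h$ changes sign exactly if $\max_Vh>0$. So the conditions are necessary
by Lemma \ref{necessary}, and sufficient by parts $(b)$ and $(a)$ of Lemma \ref{main}.
\end{proof}

\section{The case $c<0$}\label{neg}

By an upper solution of (\ref{KW}) we mean a function $u$ with $\Delta u+he^u\leq c$ on $V$.

\begin{lemma}\label{perron}
If $c<0$ and (\ref{KW}) has an upper solution, then it has a solution.
\end{lemma}

\begin{proof}
At a minimum point of an upper solution $u$ we have $\Delta u\geq0$, and hence $he^u\leq c<0$. It follows that
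$(\max|h|)e^{\min u}\geq|c|$. The upper solutions thus form a nonempty closed set which is bounded from
below. On this set $\int_Vu\,d\mu$ has compact sublevel sets, so it has a minimizer $u$.

Suppose that $\Delta u+he^u<c$ at a vertex $x$, and decrease $u(x)$ slightly. The inequality at $x$ survives
by continuity. At any other vertex, $he^u$ is unchanged and $\Delta u$ does not increase. We obtain an upper
solution with a smaller integral, which is impossible. Hence $u$ solves (\ref{KW}).
\end{proof}

\begin{proof}[Proof of Theorems \ref{T3} and \ref{T4}]
Theorem \ref{T3}$(i)$ is part of Lemma \ref{necessary}. Now let $\overline h<0$ and define
$$c_-(h)=\inf_{u\in\mathbb R^V}\ \max_V\,(\Delta u+he^u).$$
If (\ref{KW}) is solvable, then plainly $c\geq c_-(h)$. If $c_-(h)<c<0$, there is an upper solution, and
Lemma \ref{perron} gives a solution. It remains to locate $c_-(h)$.

If $h\leq0$, then (\ref{KW}) is solvable for all $c<0$ by Lemma \ref{main}$(c)$, so $c_-(h)=-\infty$.
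If $\max_Vh>0$, fix $0<\epsilon<-\overline h$. Lemma \ref{main}$(b)$, applied to $h+\epsilon$, provides $u$ with
$$\Delta u+he^u=-\epsilon e^u<0\quad\text{on }V,$$
so $c_-(h)<0$.
\end{proof}

\section{Some extensions}\label{ext}

The proofs use few properties of $\Delta$, and they apply to two other operators.

\medskip
{\it Higher order equations.} For an integer $m\geq1$, put $L=-(-\Delta)^m$.

\begin{theorem}\label{higher}
The equation $Lu=c-he^u$ is solvable under each of the hypotheses $(a)$, $(b)$, $(c)$ of Lemma \ref{main}.
\end{theorem}

\begin{proof}
By (\ref{green}) and (\ref{osc}), $-\Delta$ is self-adjoint and nonnegative, and its kernel consists of the
constants. The same is then true of $-L$. Set $D_m(u)=-\langle Lu,u\rangle$. Both $\sqrt{D_m}$ and $\osc$ are
norms on $\mathbb R^V$ modulo constants, so (\ref{osc}) holds for $D_m$ with another $\delta>0$. Also
$\int_VLu\,d\mu=0$, and the derivative of $\frac12D_m$ at $u$ in the direction $\phi$ is
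$-\langle Lu,\phi\rangle$. The proof of Lemma \ref{main} uses nothing else about $\Delta$ and $D$.
\end{proof}

For odd $m$ we have $L=\Delta^m$, and Theorem \ref{higher} contains the three existence results in Section 7
of the arXiv version of \cite{GLY}. For $c<0$ it weakens their hypothesis $h<0$ to $h\leq0$, $h\not\equiv0$.
For even $m$, the equation $\Delta^mu=c-he^u$ is covered by applying the theorem to $(-c,-h)$, which again
gives their result for $c<0$. Their statements for $c\geq0$ require $L$ in place of $\Delta^m$ when $m$ is
even. Indeed, on a single edge with $w=\mu=1$ we have $\Delta^2=-2\Delta$, so by Lemma \ref{necessary} the
equation $\Delta^2u=c-he^u$ with $h=(1,-2)$ has no solution for any $c\geq0$.

\medskip
{\it The $p$-Laplacian.} For $p>1$, let $\sigma(t)=|t|^{p-1}\operatorname{sgn}t$ and
$$\Delta_pu(x)=\frac1{\mu(x)}\sum_{y\sim x}w_{xy}\,\sigma\bigl(u(y)-u(x)\bigr).$$

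\begin{theorem}[Ge \cite{Ge-p}]
Theorems \ref{T1}-\ref{T4} hold for the equation $\Delta_pu=c-he^u$.
\end{theorem}

\begin{proof}
Formula (\ref{green}) holds for $\Delta_p$ with $\sigma(u(y)-u(x))$ in place of $u(y)-u(x)$, and (\ref{osc}) holds
with $p$-th powers of absolute values in place of squares. In $J$, replace $\frac12D(u)$ by the $C^1$ function
$\frac1p\sum_{xy\in E}w_{xy}|u(y)-u(x)|^p$. Since $p>1$, the term $(\osc u)^p$ still dominates $\osc u$. Since
$\sigma$ is odd, continuous and strictly increasing, all the other steps of Sections \ref{prelim}-\ref{neg} are
unchanged.
\end{proof}

\end{document}
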